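# Asymptotic Laws for the Delay Time and for Tangential Transients at the Edge of a Normally Hyperbolic Invariant Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a codimension-2 NHIM of a three-degrees-of-freedom Hamiltonian system which ends in a saddle-centre bifurcation, and we break the rotational symmetry of the system by a perturbation of size $\epsilon$. The decay of such a NHIM and its trace in the delay time have been observed numerically. We prove that the decay never penetrates deeper than $O(\epsilon^{2/3})$. Near a resonance of the edge we determine the decayed region to leading order. There the singularities of the delay time become finite ridges. We obtain their height and their profile, from which the transient trajectory can be reconstructed. We also prove that for most edge frequencies the NHIM does not decay at all, although its normal instability vanishes at the edge.

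## 1 Introduction

Transport in a Hamiltonian system with three degrees of freedom (3-dof) is organised by normally hyperbolic invariant manifolds (NHIMs) of codimension 2, whose stable and unstable manifolds divide the energy shell. In the 4-dimensional Poincaré map such a NHIM is a surface. It persists under small perturbations when its normal instability dominates its tangential instability uniformly [4, 5].

In a rotationally symmetric system the NHIM is a stack of invariant circles, one for each value of the angular momentum. The stack often ends in a saddle-centre bifurcation. At this *edge* the normal instability vanishes, and the persistence theorem gives no information.

Gonzalez Montoya and Jung [1] studied this situation numerically for an electron in a perturbed magnetic dipole field (see [2, 3] for related computations). They saw a decay front move in from the edge and reach a separatrix of the internal dynamics, while the islands survived. Trajectories then left the NHIM tangentially, and the singularities of the delay time were replaced by large finite values. They also argued that the vanishing normal instability makes every symmetry-breaking perturbation start the decay. These observations come without proofs or quantitative laws.

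The closest analytical work is of two kinds. Hanßmann [6] proved that the saddle-centre bifurcation of tori persists on Cantor sets of Diophantine frequencies. Broer, Hanßmann and Wagener [7] used normal hyperbolicity to close resonance gaps between such tori in the parameter space of dissipative families. A resonant edge, on the other hand, is a parabolic resonance in the sense of Rom-Kedar [8, 9]. Rom-Kedar and Turaev [10] analysed its symmetric version as a slow–fast system, and slow passage through a saddle-centre bifurcation was treated by matched asymptotics in [11]. We borrow the weights of the variables from [6] and the slow–fast point of view from [10]. To our knowledge, these works neither determine which part of the NHIM surface survives nor describe the delay time.

The present article does both, for small $\epsilon$ and any nondegenerate saddle-centre edge.

1. For every edge frequency, the NHIM and its line of singularities survive beyond a distance $C\epsilon^{2/3}$ from the edge (Theorem 1).
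2. Near a resonance this exponent is sharp, and the decayed region is explicit. Over it the delay time has a finite ridge of height $\epsilon^{-1/3}(\tau+o(1))$, where $\tau$ is the tangential lifetime. The profile of the ridge is explicit too (Theorem 2).
3. For most edge frequencies the whole surface survives up to the edge, without gaps (Theorem 3). Vanishing normal instability therefore does not by itself cause decay.

Section 2 introduces the model and the delay time. Section 3 develops the tools for following the NHIM towards its edge. Section 4 contains the three theorems, and section 5 the conclusions.

## 2 The Model: A NHIM Which Ends in a Saddle-Centre Bifurcation

Take a real analytic 3-dof system which for $\epsilon=0$ conserves the angular momentum $L_z$, conjugate to the angle $\phi$. Fix the energy. Suppose that a hyperbolic and an elliptic periodic orbit of the reduced 2-dof system merge at $L_z=L_{\min}$. For the dipole this is found numerically [2].

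Use an angle $t$ along the merging orbit as time. This gives a $2\pi$-periodic Hamiltonian in a transverse pair $(x,y)$ and the pair $(\phi,I)$, with $I=L_z-L_{\min}$. Move the orbit to $x=y=0$ and apply a Floquet transformation, so that the quadratic part at $I=0$ is a constant multiple of $y^2$. Averaging over $t$ makes the coefficients of $I$, $x^3$ and $Ix$ constant.

We assume that the bifurcation is nondegenerate, meaning that the coefficients of $y^2$, $x^3$ and $Ix$ are nonzero. After a rescaling, and a change of sign of $(\phi,I)$ if necessary, the Hamiltonian is

$$K=\omega I+\frac m2y^2+\frac{x^3}3-Ix+O_7(x,y,I,t)+\epsilon K_1(x,y,I,\phi,t),\qquad m>0. \tag{1}$$

Here $x,y,I$ have weights $2,3,4$, and $O_7$ contains only monomials of weight at least 7. The *edge frequency* $\omega$ is a parameter in a compact interval $\Omega$. The other terms may depend analytically on $\omega$, and $K_1$ also on $\epsilon$. A single system is embedded in such a family by varying the coefficient of $I$. The unperturbed NHIM is the branch $x\approx-\sqrt I$, $y\approx0$, $I>0$.

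As indicator we use the forward time spent near this branch, which is the local form of the delay time described in sections 1 and 3 of [1]. Fix a small $\rho$, independent of $\epsilon$, and put

$$U=\{-\rho<x<0,\ |y|<\rho,\ |I|<\rho\}.$$

The *delay time* $T(x,\phi,I)\in(0,\infty]$ is the first exit time from $U$ of the trajectory starting at $t=0$ with $y=0$. For fixed $\phi$, its domain corresponds to the $r$–$L_z$ plane of [1]. The segment $-\rho<x<0$, $y=0$ with given $(\phi,I)$ is called the *line over* $(\phi,I)$.

To magnify the edge we set

$$x=\eta^2X,\quad y=\eta^3Y,\quad I=\eta^4J,\quad \sigma=\eta t,\quad s=\eta^2t .$$

In the two cases below, with a suitable rotating angle $\theta$, the equations become

$$X_\sigma=mY+G_Y,\quad Y_\sigma=J-X^2-G_X,\quad \theta_s=\nu-X+G_J,\quad J_s=-f'(\theta)-G_\theta . \tag{2}$$

Bounds on $G(X,Y,\theta,J,t)$ hold on bounded sets, uniformly in $t$, and include any fixed number of derivatives in $(X,Y,\theta,J)$.

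**Case A (any frequency, any small $\eta$).** Take $\theta=\phi-\omega t$. Then $\nu=0$, $f=0$ and $G=O(\eta+\epsilon\eta^{-6})$. This remains true if $O_7$ depends on $\phi$.

**Case B (near a resonance).** Let $\eta=\epsilon^{1/6}$ and $\omega=p/q+\nu\epsilon^{1/3}$, with $p/q$ and $\nu$ fixed. Take $\theta=\phi-pt/q$. Let $F(\phi,t)$ be $K_1$ at $x=y=I=\epsilon=0$, $\omega=p/q$, and define

$$f(\theta)=\frac1{2\pi q}\int_0^{2\pi q}F(\theta+pt/q,t)\,dt,\qquad \Psi(\theta,t)=\int_0^t\big[F(\theta+pt'/q,t')-f(\theta)\big]dt' .$$

Before scaling, use $I+\epsilon\Psi_\theta$ as the new action. This canonical change is periodic in $t$ and is the identity at $t=0$. It replaces $F$ by $f$ and gives (2) with $G=O(\eta)$. We assume that $f$ is not constant.

In both cases $G(\theta,t+t_0)=G(\theta+\beta,t)$, where $(t_0,\beta)$ is $(2\pi,2\pi\omega)$ in case A and $(2\pi q,0)$ in case B.

The limit of (2) in the time $\sigma$ is the *frozen system* $X_\sigma=mY$, $Y_\sigma=J-X^2$, with $\theta,J$ constant. Its equilibria in $X\le0$ form the surface

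$$\Gamma=\{X=-\sqrt J,\ Y=0,\ J\ge0\},$$

whose normal exponent is $\lambda(J)=\sqrt{2m}\,J^{1/4}$. Along $\Gamma$ we have the *slow system*

$$\theta_s=\nu+\sqrt J,\quad J_s=-f'(\theta),\qquad\text{with Hamiltonian}\quad h=\nu J+\tfrac23J^{3/2}+f(\theta). \tag{3}$$

For $z=(\theta,J)$ with $J>0$, let $\tau(z)\in(0,\infty]$ be the time at which the slow orbit of $z$ reaches $J=0$. For $s\le\tau(z)$ put

$$\Lambda(s)=\int_0^s\lambda(J(s'))\,ds' .$$

We call $z$ *transient* if $\tau(z)<\infty$ and $f'(\theta(\tau))\ne0$. We call it *protected* if its connected component of the level set of $h$ does not meet $J=0$. Let $\mathcal D$ be the set of points which are not protected.

Outside finitely many level curves, all points of $\mathcal D$ are transient. Indeed, if the level is a critical value of neither $h$ nor $f$, a component meeting $J=0$ is a compact arc without equilibria, and it ends transversally on $J=0$.

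## 3 The Method to Follow the NHIM Towards Its Edge

We use two classical results.

*Persistence theorem* [4, 5]. A compact $r$-normally hyperbolic manifold of a diffeomorphism persists under $C^r$-small perturbations, together with its local stable manifold, and both vary continuously in $C^r$. They contain, respectively, all full orbits and all forward orbits which stay in a fixed neighbourhood. The local stable manifold is fibred by uniformly contracted curves.

*Twist theorem* [12]. Consider an integrable annulus map with nonzero twist. For $r$ large enough, every sufficiently $C^r$-small perturbation under which each essential circle meets its image has an invariant circle near any given unperturbed circle.

First we treat the parts of $\Gamma$ away from $J=0$. A closed slow orbit is called *twisting* if its period $\Pi(h)$ satisfies $\Pi'(h)\neq0$.

**Lemma 1.** *Fix a compact annulus $A\subset\{J>0\}$ and a large $r$. For a suitable $d>0$, call the set $|X+\sqrt J|,|Y|\le d$ over $A$ the tube. The following holds when $\eta$ and $G$ are small, with $o(1)$ uniform in $\beta$ and in $\omega\in\Omega$.*

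*(a) There is a locally invariant, normally hyperbolic graph $M(t)$ over $A$ which is $o(1)$-close to $\Gamma$ in $C^r$. It contains every trajectory that stays in the tube for all times.*

*(b) The line over $z\in A$ meets the local stable manifold of $M$ at a point $X=-\sqrt J+o(1)$ depending continuously on $z$. While over $A$, its trajectory stays $o(1)$-close to a trajectory on $M$. No other point of the line stays in the tube for all $t\ge0$.*

*(c) Let $N\subset\operatorname{int}A$ be a compact region bounded by finitely many twisting closed orbits. Trajectories on $M$ starting over a fixed compact subset of $\operatorname{int}N$ stay over an $o(1)$-neighbourhood of $N$ for all times. The same holds in forward time for the trajectories in (b).*

*Proof.* With $\xi=X+\sqrt J$, system (2) is a small perturbation of

$$\xi_\sigma=mY,\qquad Y_\sigma=2\sqrt J\,\xi-\xi^2,\qquad \theta_\sigma=J_\sigma=0 .$$

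Cut off the perturbation in $J$ outside a neighbourhood of $A$, and continue $\sqrt J$ from there to a positive periodic function. Then $\xi=Y=0$ is a compact normally hyperbolic torus of equilibria of the limit system.

Choose an integer $n$ with $nt_0\eta\to1$. Consider the flow over $n$ periods, followed by the rotation of $\theta$ by $n\beta$. It is $C^r$-close to the time-one map of the limit system followed by a rotation. These limit maps form a compact family and act isometrically on the torus, so the persistence theorem applies uniformly.

Transporting the resulting manifold by the flow gives $M(t)$. Since $M$ consists of the trajectories that stay near the torus, $M(t+t_0)$ is $M(t)$ rotated by $-\beta$. This proves (a). The limiting stable direction $Y=-\lambda\xi/m$ is transverse to $Y=0$. Together with the stable fibration, this gives (b).

For (c), note that the vector field on $M(t)$ is $C^r$-close to (3) in the time $s$, uniformly in $t$. Now choose $n$ with $nt_0\eta^2\to1$. The corresponding map of $M(0)$ is $C^r$-close to the time-one map of (3), followed in case A by a rotation. Near each boundary orbit of $N$, this limit is an integrable twist map.

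The flow preserves loop integrals of $J\,d\theta+\eta Y\,dX$. On $M(0)$ the differential of this form is $(1+o(1))\,dJ\wedge d\theta$. A circle and a disjoint image of it would therefore enclose zero area, which is impossible.

The twist theorem now gives an invariant circle near each boundary orbit. These circles bound a region which is mapped to itself, because the map is close to one that preserves $N$. Between the sampled times the motion follows (3) up to $o(1)$. ∎

The next lemma shows that twisting orbits are always available.

**Lemma 2.** *Outside countably many levels of $h$, all closed slow orbits are twisting.*

*Proof.* The period is analytic along each maximal family of closed orbits in $J>0$, so it suffices to show that it is not constant. For $\nu\ge0$ there is a single family, $h>\max f$, and $\Pi\to0$ as $h\to\infty$.

For $\nu<0$, at most one end of a family is a centre. At the other end there are three possibilities. If $J\to\infty$, then $\Pi\to0$. If the orbits approach a curve containing an equilibrium, then $\Pi\to\infty$. Otherwise they approach a closed curve $h=h_*$ which touches $J=0$ at finitely many minima $\theta_0$ of $f$.

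Near such a point, $\sqrt J$ is an increasing analytic function of $w=\sqrt{f-h}$. The time element is $d\theta/(|\nu|-\sqrt J)=\psi(w)\,d\theta$ with $\psi'(0)>0$. Its contribution to $\Pi'(h)$ is $-\int\psi'(w)\,d\theta/(2w)$. This tends to $-\infty$ as $h\uparrow h_*$, since $w^2\le h_*-h+C(\theta-\theta_0)^2$. The rest of the orbit contributes a bounded amount. ∎

Lemma 1 says nothing at $J=0$. There we need a different fact: every trajectory with a long delay must follow $\Gamma$, whether or not $\Gamma$ is hyperbolic.

**Lemma 3.** *In case B, let $\epsilon\to0$ along a sequence. Take trajectories with $(\theta,J)(0)\to z$ which stay in $U$ for $0\le s\le s_2$. Suppose that they start with $y=0$, or that they lie in $U$ for all $t<0$. Then, for $s_1<s_2$, their distance from $\Gamma$ tends to zero uniformly on $[0,s_1]$. Along a subsequence, $(\theta,J)$ converges uniformly there to a solution of (3) with $J\ge0$.*

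*Proof.* Since $\dot I=O(\epsilon)$, we have $|I|\le C\eta^4$ for $|s|\le s_2$. From (1),

$$\frac{d}{dt}(xy)=my^2-x^3+Ix+O_7+O(\epsilon).$$

In $U$ we have $-x^3=|x|^3$. For $\rho$ small, the first two terms absorb $Ix$ and $O_7$ up to an error $C\eta^6$. By Young's inequality, $W=XY$ therefore satisfies

$$W_\sigma\ \ge\ c\,(|X|^3+Y^2)-C\ \ge\ c\,|W|^{6/5}-C \tag{4}$$

with $c>0$.

For $W_0$ large, $W\ge W_0$ forces blow-up within one unit of $\sigma$, and so an exit from $U$. Likewise $W\le-W_0$ forces an exit in backward time. If $W(0)=0$, then $W$ cannot descend to $-W_0$, because $W_\sigma>0$ there. Hence $|W|\le W_0$ until one unit of $\sigma$ before the end. Integrating (4), we find in every unit interval of this range a time at which $|X|^3+Y^2\le C_1$.

Take any sequence of times in $[0,s_1]$, and start from such bounded states at a $\sigma$-distance at most 1 from them. A subsequence of the shifted trajectories converges to a solution of the frozen system, locally uniformly on its interval of existence. This solution has $X\le0$ and $|XY|\le W_0$. It conserves

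$$E=\tfrac m2Y^2+\tfrac13X^3-JX ,$$

so $X\to-\infty$ would imply $|XY|\to\infty$. It is therefore bounded. It is defined on $\mathbb R$, or on a half-line at whose end $Y=0$. In the latter case we extend it to $\mathbb R$ by time reversal.

If $J<0$, then $Y_\sigma\le J$ contradicts boundedness. If $J\ge0$, then $\xi=X+\sqrt J$ satisfies $\xi_{\sigma\sigma}=m(\sqrt J-X)\xi$ with $\sqrt J-X\ge0$. Thus $\xi^2$ is convex and bounded, hence constant, and the solution is an equilibrium on $\Gamma$.

The times were arbitrary, so the convergence to $\Gamma$ is uniform. The last statement follows from (2) and the Arzelà–Ascoli theorem. ∎

Finally we follow the edge itself. For $\gamma>0$, let $\Omega_\gamma$ consist of the $\alpha\in\Omega$ at distance at least $\gamma$ from $\partial\Omega$ which satisfy $|k\alpha+l|\ge\gamma/k^2$ for all integers $k\neq0$ and $l$.

The next lemma is a version of Hanßmann's theorem [6]. We include a proof, by Kolmogorov's iteration with Lipschitz parameters (see [13]), because we need the dependence on $\epsilon$ and our unperturbed system need not be integrable.

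**Lemma 4.** *For small $\epsilon_1$, depending on $\gamma$, there is a function $g$ on $\Omega_\gamma\times[0,\epsilon_1]$ with $g(\alpha,0)=0$ and Lipschitz constant $O(\epsilon_1)$ in $(\alpha,\epsilon/\epsilon_1)$, such that the following holds. For $\omega=\alpha+g(\alpha,\epsilon)$, a time-periodic analytic change of variables, $O(\epsilon)$-close to the identity, turns (1) into*

$$\alpha I+\frac{\tilde m}2y^2+\frac{x^3}3-Ix+O_7(x,y,I,\phi,t). \tag{5}$$

*Here $\tilde m=m+O(\epsilon)$, and $O_7$ is uniformly bounded on a fixed complex domain.*

*Proof.* Give $x,y$ degree 1 and $I$ degree 2. Let $\mathrm{pr}$ be the truncation to degree at most 2. It keeps the monomials

$$1,\quad x,\quad y,\quad x^2,\quad xy,\quad I,\quad y^2, \tag{6}$$

which we order as written, with coefficients depending on $(\phi,t)$. Let $\|\cdot\|_a$ be the supremum on the complex $a$-neighbourhood of $x=y=I=0$, plus the Lipschitz constant in $(\alpha,\epsilon/\epsilon_1)$.

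Suppose that, for the current parameter $\omega$ and canonical transformation $\Phi$, the Hamiltonian is, up to a constant,

$$\alpha I+\tfrac m2y^2+R+P,\qquad m=m(\alpha),\quad \mathrm{pr}\,R=0,\quad \mathrm{pr}\,P=P .$$

Put $B=\partial_\omega K\circ\Phi$. Initially $\omega=\alpha$, $\Phi$ is the identity and $\|P\|_{a_0}=O(\epsilon_1)$.

Change $\omega$ by $\delta$, and compose $\Phi$ with the time-one map, at frozen $t$, of $\chi+\zeta\phi$. Here $\mathrm{pr}\,\chi=\chi$ and $\zeta$ is a constant. This cancels $P$ to first order if, for some constant $e$,

$$(\partial_t+\alpha\partial_\phi)\chi-\mathrm{pr}\{\tfrac m2y^2+R,\chi\}+\zeta\,\mathrm{pr}\,R_I-\delta\,\mathrm{pr}\,B+e=P. \tag{7}$$

The bracket term sends each monomial of (6) to later ones. So, once $e,\zeta,\delta$ and the means $\bar\chi$ of the coefficients of $\chi$ are given, the zero-mean parts are found successively by inverting $\partial_t+\alpha\partial_\phi$.

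The means of (7) are then seven linear equations. We solve them for

$$e,\quad\zeta,\quad\bar\chi_x,\quad\bar\chi_y,\quad\bar\chi_{x^2},\quad\delta,\quad\bar\chi_{xy},$$

where the subscript names the monomial, and we set the other means to zero. At $\epsilon=0$ we have $\mathrm{pr}\,R_I=-x+\dots$, $\mathrm{pr}\,R_x=x^2+\dots$ and $\mathrm{pr}\,B=I+\dots$, the dots denoting later monomials. The matrix is therefore triangular, with diagonal $1,-1,m,-1,2m,-1,m$. It stays uniformly invertible while $R$ and $B$ stay near their unperturbed values.

The Diophantine condition and Cauchy estimates bound the solution of (7) by $Cb^{-N}\|P\|_a$ on the domain of width $a-b$, with a fixed $N$. A bound of the same form holds for the changes of $R,B,\Phi$ on width $a-2b$. The new error consists of the bracket of $P$ with the generator and of second-order Taylor remainders in $(\chi,\zeta,\delta)$. Hence, with a larger $N$,

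$$\|P_{\rm new}\|_{a-2b}\le Cb^{-N}\|P\|_a^2 .$$

Take $b=2^{-n-3}a_0$ at step $n\ge0$. For small $\epsilon_1$ the errors converge quadratically to zero on width $a_0/2$, and the total changes are $O(\epsilon_1)$. In particular the matrix stays invertible. The sum of the increments $\delta$ is $g$. At $\epsilon=0$ all increments vanish, so by the Lipschitz bound the total changes are $O(\epsilon)$.

In the limiting $R$, the only monomials of weight below 7 are $x^3$ and $Ix$. One more transformation, generated by these two monomials, replaces their coefficients by their means and creates only terms of weight at least 7. A constant rescaling of $x,y,I$ gives (5). ∎

## 4 Decay and Survival of the NHIM: Results for the Delay Time and for the Internal Dynamics

We begin with a bound on the decay which needs no assumption on the frequency or on the perturbation.

**Theorem 1.** *For each $r$ there are $C,I_0>0$ such that the following holds for all $\omega\in\Omega$ and all small $\epsilon\ge0$. The Poincaré map has a locally invariant, normally hyperbolic $C^r$ graph over $\frac12C\epsilon^{2/3}<I<2I_0$. Trajectories starting on it with $C\epsilon^{2/3}<I\le I_0$ never leave it or $U$, and they satisfy $|I(t)/I(0)-1|\le\frac1{10}$. On this range there is a continuous function $x_*(\phi,I)$ with $T(x_*,\phi,I)=\infty$.*

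*Proof.* Use case A at the scales $\eta_j^4=2^{-j}I_0$, for all $j\ge0$ with $\eta_j^4\ge\frac12C\epsilon^{2/3}$. Then $G=O(I_0^{1/4}+C^{-3/2})$ uniformly in $j$. For $I_0$ small and $C$ large, Lemma 1 with $A=\{\frac14\le J\le8\}$ gives graphs $M_j$.

The slow orbits are the circles $J=\text{const}$. They have period $2\pi/\sqrt J$, so all are twisting. Apply Lemma 1(c) to finitely many thin annuli. It shows that trajectories on $M_j$ starting with $\frac12\le J\le2$ never change $J$ by more than ten per cent.

The surface $\Gamma$ is scale invariant, and these trajectories are $o(1)$-close to it. They therefore stay forever in the tube of scale $j+1$, and by Lemma 1(a) they lie on $M_{j+1}$. So the pieces over $\frac12\le J\le2$ agree on their overlaps and form a single graph. The same argument with Lemma 1(b) joins the stable points into one function $x_*$. ∎

Next we look inside the layer $I=O(\epsilon^{2/3})$ near a resonance.

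**Theorem 2.** *In case B, consider the line over $(\phi,I)=(\theta_\epsilon,\epsilon^{2/3}J_\epsilon)$, where $(\theta_\epsilon,J_\epsilon)\to z$ as $\epsilon\to0$.*

*(a) If $z$ is protected, then for small $\epsilon$ there is a normally hyperbolic graph over a neighbourhood of $z$ whose trajectories never leave $U$. Moreover $T=\infty$ at some point of the line.*

*(b) If $z$ is transient, then for small $\epsilon$ no point over $(\phi,I)$ at $t=0$ has its whole trajectory in $U$, and*

$$\epsilon^{1/3}\sup_xT\ \longrightarrow\ \tau(z). \tag{8}$$

*Trajectories with $\epsilon^{1/3}T\to\tau$ follow $\Gamma$ to its edge. They also leave the two-sided box $|x|,|y|,|I|<\rho$ at time $\epsilon^{-1/3}(\tau+o(1))$.*

*(c) In both cases, let $x_*$ be points of the line with $\epsilon^{1/3}T(x_*)\to\tau$. If points $x_\epsilon$ of the line satisfy $\epsilon^{1/6}\ln(1/|x_\epsilon-x_*|)\to\ell\in[0,\infty]$, then*

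$$\epsilon^{1/3}\,T(x_\epsilon)\ \longrightarrow\ \begin{cases}\Lambda^{-1}(\ell),&\ell<\Lambda(\tau),\\ \tau,&\ell\ge\Lambda(\tau).\end{cases} \tag{9}$$

*Proof of (a).* Let $N$ be the component of $\{|h-h(z)|\le\delta\}$ containing $z$. It is compact and shrinks to the level component of $z$ as $\delta\to0$. So it avoids $J=0$ for small $\delta$. By Lemma 2 we can choose $\delta$ such that its boundary consists of finitely many twisting closed orbits. Lemma 1 gives the claim.

*Proof of (b).* For $s_1<\tau$, choose $A$ containing the slow orbit up to time $s_1$ in its interior. The point of Lemma 1(b) follows this orbit and stays in $U$ until $s_1$. This is the lower bound in (8).

Suppose that, along a sequence $\epsilon\to0$, some trajectories from the line stay in $U$ until a time $s_2>\tau$. Lemma 3 continues the slow orbit beyond $\tau$ with $J\ge0$. This is impossible, since $J(\tau)=0$ and $J_s(\tau)<0$. The same contradiction excludes trajectories which lie in $U$ for all times.

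Now let $\epsilon^{1/3}T\to\tau$. By Lemma 3 the trajectory follows $\Gamma$, and $X,Y,J=o(1)$ at some time $s=\tau-o(1)$. Fix a large $X_1$. On the compact set $\{X\ge-X_1,\ |J|\le1,\ |E|\le1\}$, the derivatives $E_s,\theta_s,J_s$ are bounded because $G=O(\eta)$. Hence, for small $\delta$, the only exit from this set before $s=\tau+2\delta$ is through $X=-X_1$.

This exit does occur. Otherwise $J\le-c\delta$ on $[\tau+\delta,\tau+2\delta]$, so that $Y_\sigma\le-c\delta/2$ during a $\sigma$-time $\delta/\eta$, which contradicts compactness.

At the exit, $|E|\le1$ and $X_\sigma\le0$ give $W\ge cX_1^{5/2}>W_0$. By (4), $W$ then increases, so $x$ cannot vanish, and the trajectory leaves the box within one unit of $\sigma$. Since $\delta$ is arbitrarily small, (b) follows.

*Proof of (c).* Let $\Delta$ be the difference of the two scaled trajectories. Suppose that on $[0,s_1]$, with $s_1<\tau$, both converge uniformly to the slow orbit on $\Gamma$. With $\lambda=\lambda(J(s))$ evaluated on this orbit, put

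$$u=\lambda\,\Delta X+m\,\Delta Y+\frac m\lambda\Delta J,\qquad v=\lambda\,\Delta X-m\,\Delta Y+\frac m\lambda\Delta J .$$

Subtracting the equations (2) gives

$$u_\sigma=\lambda u+o(1)|\Delta|,\qquad v_\sigma=-\lambda v+o(1)|\Delta|,\qquad(\Delta\theta,\Delta J)_\sigma=o(1)|\Delta| .$$

Initially $u=v$ and $\Delta\theta=\Delta J=0$. The cone $|v|,|\Delta\theta|,|\Delta J|\le|u|$ is forward invariant, because $\lambda$ is bounded below. Integrating the equation for $u$, and using $\eta\ln\eta\to0$, we obtain

$$\eta\ln|\Delta(s)|\ \longrightarrow\ \Lambda(s)-\ell\qquad\text{uniformly on }[0,s_1]. \tag{10}$$

Let $s_\infty$ be a limit point of $\epsilon^{1/3}T(x_\epsilon)$. Then $s_\infty\le\tau$ by (b), or trivially if $\tau=\infty$. For $s_1<s_\infty$, Lemma 3 justifies (10) and gives $\Delta\to0$. Therefore $\Lambda(s_\infty)\le\ell$.

Conversely, let $s_1<\tau$ and $\Lambda(s_1)<\ell$. The estimate (10) is valid as long as $|\Delta|\le\eta$, and it then makes $\Delta$ exponentially small. So $|\Delta|$ cannot reach $\eta$ before $s_1$, and $s_\infty\ge s_1$. The two inequalities give (9). ∎

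Theorem 2 has three consequences for the indicator plots.

**The size of the decayed region.** Consider the points $(\phi,I)$ with $0<I\le I_0$ whose line carries no singularity of $T$. By Theorem 1 they satisfy $J\le C$. By Theorem 2 their characteristic function converges almost everywhere to that of $\mathcal D$. By dominated convergence, their area is

$$\epsilon^{2/3}\big(\operatorname{area}\mathcal D+o(1)\big). \tag{11}$$

Since $f$ is not constant, $\mathcal D$ has positive area. The exponent in Theorem 1 is therefore sharp.

**The ridge records the transient trajectory.** By (9), magnification raises the observed maximum until the resolution reaches $\exp(-\Lambda(\tau)\epsilon^{-1/6})$. Beyond that, the height is constant to leading order. Inverting the rising part of the limiting profile gives $\Lambda(s)$, and then

$$J(s)=\frac{\Lambda'(s)^4}{4m^2},\qquad \theta(s)=\theta(0)+\nu s+\int_0^s\sqrt{J}\,ds' .$$

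The constant $m$ follows from the known value $J(0)$. Given the detuning $\nu$, the delay time on a single line thus determines the whole tangential trajectory. Conservation of $h$ then gives $f$ along it, up to a constant.

**The threshold for contact with the separatrix.** Let $f=a\cos k\theta$ with $a>0$. For $\nu\ge0$ we have $\mathcal D=\{h\le a\}$. At $\nu=0$ this is the region $J\le(3a)^{2/3}|\sin(k\theta/2)|^{4/3}$.

For $\nu<0$, put $\kappa=|\nu|^3/3$. The function $\nu J+\frac23J^{3/2}$ has its minimum $-\kappa$ at $J=\nu^2$. So there are $k$ centres at level $-a-\kappa$ and $k$ saddles at level $a-\kappa$. The branch $J<\nu^2$ of a level curve reaches $J=0$ exactly when $h\ge-a$. It is joined to the branch $J>\nu^2$ exactly when $h\le a-\kappa$. Hence

$$\mathcal D=\{h\ge-a,\ J<\nu^2\}\ \cup\ \{-a\le h\le a-\kappa\}.$$

Neighbourhoods of the centres always survive. The separatrix belongs to $\mathcal D$ exactly when $\kappa\le2a$. To leading order in the detuning, it therefore meets the decay front at

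$$\epsilon_c=\frac{|\omega-p/q|^3}{6a}. \tag{12}$$

The quadrupole perturbation of [1] contains, at first order, only the harmonic $k=2$. The sequence of events derived here is the one observed there. Two islands appear, their separatrix is at first shielded from the front and later becomes transient, and the islands survive.

Finally we show that the decay can be entirely absent. Call $(\omega,\epsilon)$ *intact* if, in coordinates which tend to the original ones as $\epsilon\to0$, the conclusions of Theorem 1 hold on the whole range $0<I\le I_0$ and the graph is bounded at $I=0$ by an invariant circle. The NHIM then has no holes and no tangential transients near its edge, and the line of singularities of $T$ reaches the edge.

**Theorem 3.** *(a) The measure of the set of $\omega\in\Omega$ for which $(\omega,\epsilon)$ is not intact tends to zero as $\epsilon\to0$.*

*(b) Let $\omega$ lie outside a null set which does not depend on the system. Then every interval $(0,\epsilon_2)$ contains a set of positive measure of values $\epsilon$ for which $(\omega,\epsilon)$ is intact.*

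*Proof.* For the Hamiltonian (5), case A holds with $G=O(\eta)$ at every small scale. The proof of Theorem 1 therefore applies for all $j\ge0$, with $I_0$ decreased once if necessary. The resulting graph tends to the invariant circle $x=y=I=0$. By Lemma 4, all pairs $(\alpha+g(\alpha,\epsilon),\epsilon)$ with $\alpha\in\Omega_\gamma$ are intact.

For (a), take $\epsilon_1=\epsilon$. The map $\alpha\mapsto\alpha+g(\alpha,\epsilon)$ is bi-Lipschitz with constant $1+O(\epsilon)$. The measure of its image thus tends to that of $\Omega_\gamma$. Now let $\gamma\to0$.

For (b) we use a dichotomy familiar from Herman's counterterm method (compare [14]). Almost every $\omega$ belongs to some $\Omega_\gamma$ and is a density point of it. Extend $g$ to all real $\alpha$ with the same Lipschitz constant. By the contraction principle, $\alpha+g(\alpha,\epsilon)=\omega$ has a unique solution $\alpha(\epsilon)$. It is Lipschitz in $\epsilon$, and $\alpha(0)=\omega$.

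Let $\epsilon_2\le\epsilon_1$. If $\alpha$ is constant on $[0,\epsilon_2]$, all these values of $\epsilon$ give intact systems. Otherwise its range is a nondegenerate interval containing $\omega$, which meets $\Omega_\gamma$ in positive measure. A Lipschitz function maps null sets to null sets, so $\alpha^{-1}(\Omega_\gamma)$ has positive measure in $(0,\epsilon_2)$. ∎

## 5 Conclusions and Remarks

For small perturbations, the fate of a saddle-centre edge depends on its frequency. At the Diophantine edges of Lemma 4, the symmetry-breaking terms vanish towards the edge fast enough for the weak normal instability to dominate at every scale. The whole surface then survives, including the resonance zones between the tori of [6]. Near a resonance, the internal flow carries trajectories over the edge, and the delay time measures this tangential transient through (8) and (9). Invariant fragments in $U$ can then accumulate in the decayed region only over finitely many curves.

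The results have three limitations. First, they are asymptotic in $\epsilon$ and do not describe break-up in the interior of a NHIM under large perturbations. Second, $T$ is a first exit time. The global scattering delay can have further singularities, caused by later returns or by elliptic tori. Third, the theorems concern every system of the form (1), but for the dipole the saddle-centre bifurcation is known only numerically, and we have not computed its coefficients. The agreement with [1] is therefore qualitative, and we do not know whether Theorem 3(b) applies to the particular edge frequency of the dipole.
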